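\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Littlewood's conjecture and quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carleson packing condition, Littlewood's conjecture, quasiregular mappings, spherical derivative, value distribution}
\subjclass[2020]{(Primary) 30C65 (Secondary) 30D35}

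\begin{abstract}
We prove Littlewood's conjecture on the spherical derivative for quasiregular mappings in every dimension. If $f:\Rn\to\Rn$ is $K$-quasiregular of degree $d$, then the integral of its spherical derivative over the unit ball is $O(d^{1/n-\epsilon})$, where $\epsilon\geq c(n)K^{-2(n-1)/n}$. This follows from a local estimate for the distribution function of the spherical derivative. Examples show that $\epsilon$ must decay like a power of $K$.

As an application, for every entire quasiregular mapping of transcendental type we find a set of density zero outside which every value is taken only $A(r)^{o(1)}$ times in the ball of radius $r$. Here $A(r)$ is the average covering number, and the growth of the mapping is unrestricted.

These results carry theorems of Eremenko and Sodin and of Lewis and Wu to dimensions $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

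The \emph{spherical derivative} of a mapping $f$ from a domain in $\Rn$ into $\Rn$ is
\[
 f^{\#}:=\frac{|Df|}{1+|f|^2}.
\]
For a complex polynomial of degree $d$, the Cauchy--Schwarz inequality bounds the integral of $f^\#$ over the unit disc by $\pi\sqrt d$. Littlewood~\cite{L} conjectured in 1952 that the exponent $\frac12$ can be lowered. He showed that this has a surprising consequence: for an entire function of finite nonzero order there is one set of density zero that contains nearly all solutions of $f(z)=a$, for almost every $a$. Eremenko and Sodin~\cite{ES} proved the bound $o(\sqrt d)$ and the statement on $a$-points, and Lewis and Wu~\cite{LW} proved the conjecture. The best exponent is positive~\cite{E}, it is a value of the universal integral means spectrum~\cite{BS}, and it is now known to be less than $\frac14$, see~\cite{BIPS}. For rational functions $\sqrt d$ is the true order~\cite{H}.

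In this paper we settle the same problem for quasiregular mappings of $\Rn$. These have a value distribution theory parallel to the classical one~\cite{MR,Ric}, and H\"older's inequality gives the bound $O(d^{1/n})$ for them. In the plane, the Sto\"ilow factorization leads back to holomorphic functions. For $n\geq3$ there is no such reduction. As far as we know, neither the bound $o(d^{1/n})$ nor any form of the concentration of $a$-points was available there.

Two quantities enter the result.
\begin{itemize}
\item[(1)] The \emph{average covering number} $A(E)=\int N(a,E)\,d\sigma(a)$. Here $N(a,E)$ counts the $a$-points of $f$ in $E$ with multiplicity, and $\sigma$ is the normalized spherical measure. A mapping of degree $d$ has $A(E)\leq d$ for all $E$.
\item[(2)] The dilatation $\La(f):=(K_I(f)K_O(f))^{1/n}$. If $K_I(f),K_O(f)\leq K$, then $\La(f)\leq K^{2/n}$. In the plane $\La(f)$ is the usual maximal dilatation.
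\end{itemize}
We write $B:=B(0,1)$. The main theorem is local.

\begin{theorem}\label{thm-main}
Let $n\geq2$ and $d\geq 2$, and let $f:B(0,2)\to\Rn$ be quasiregular with $\La(f)\leq\La$ and $A(B(0,2))\leq d$. There are constants $c=c(n)>0$ and $C=C(n,\La)$ such that:
\begin{itemize}
\item[(1)] for $1\leq\la\leq d$,
\[
 |\{x\in B: f^\#(x)>\la\}|\leq C\exp\left(-c\,\frac{(\log\la)^n}{(\La\log d)^{n-1}}\right);
\]
\item[(2)] for $0<q<n$,
\[
 \int_B (f^\#)^q\,dx\leq C\,d^{\,\frac qn-c\,q(n-q)\La^{1-n}}.
\]
\end{itemize}
\end{theorem}

Assertion (2) with $q=1$ is Littlewood's conjecture for quasiregular mappings. Assertion (1) says more: $f^\#$ is of size $d^{o(1)}$ outside a set of measure $o(1)$. Its form is modelled on the planar estimates of Jones and Makarov~\cite{JM}. For holomorphic polynomials our exponent is weaker than the best known one.

Theorem~\ref{thm-main} is proved in Section~\ref{sec-4}. The main tool is Proposition~\ref{prop-key}. It shows that a nonnegative function satisfying a Caccioppoli inequality decays faster than any given power near most of its zeros, with an explicit bound for the exceptional set. Its proof combines an alternative between small Hausdorff content and decay, as in Bourgain~\cite{Bo}, with a count of holes in concentric layers, as in Jones--Makarov~\cite{JM} and Koskela--Rohde~\cite{KR}. We apply it to a truncation of $\log|f|$. The use of such functions in value distribution is due to Eremenko and Lewis~\cite{EL}, see also~\cite{BP}. Section~\ref{sec-4} also contains the following results.
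\smallskip

\noindent(1) Theorem~\ref{thm-values} gives the concentration of $a$-points for every entire quasiregular mapping of transcendental type. For mappings of finite order, each value is taken only $r^{o(1)}$ times in $B(0,r)$ outside a fixed set of density zero.

\noindent(2) Corollary~\ref{cor-equi} lowers the exponent $1-\frac1n$ in the equidistribution of preimages.

\noindent(3) Theorem~\ref{thm-example} shows that the saving in the exponent is at most $C(n)/\La$. So its order in $\La$ is optimal for $n=2$. For $n\geq3$ we do not determine the exact order, which lies between $\La^{1-n}$ and $\La^{-1}$.

\section{Preliminaries}

The constants $c$ and $C$ depend only on $n$, while $C_\La$ may also depend on $\La$. The mean of $u$ over $G$ is $u_G$. For a cube $Q$, its side is $\ell(Q)$, and $sQ$ is the concentric cube of side $s\ell(Q)$.

\subsection{Quasiregular mappings}
A continuous mapping $f\in W^{1,n}_{loc}(\Omega,\Rn)$ is \emph{quasiregular} if
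\[
 |Df|^n\leq K_OJ_f\quad\text{and}\quad J_f\leq K_I\min_{|\xi|=1}|Df\,\xi|^n\qquad\text{a.e.}
\]
for some finite $K_O,K_I\geq1$. The least such constants are $K_O(f)$ and $K_I(f)$. We consider only nonconstant mappings. By~\cite[Chapters I and II]{Ric}, such a mapping is open and discrete, $J_f>0$ a.e., the image of its branch set is null, and the change of variables formula holds. In particular, preimages of null sets are null. With $d\sigma=c_n(1+|y|^2)^{-n}dy$ we have
\begin{equation}\label{eq-A}
 A(E)=c_n\int_E\frac{J_f\,dx}{(1+|f|^2)^n},\qquad A(E)\leq c_n\int_E(f^\#)^n\,dx\leq K_OA(E).
\end{equation}

Let $V:\Rn\to\Rn$ be locally Lipschitz and $C^1$ outside finitely many spheres, and let $\varphi$ be Lipschitz with compact support in $\Omega$. Then
\[
 \int\varphi\,(\dv V)(f)J_f=-\int\langle(\adj Df)V(f),\nabla\varphi\rangle .
\]
For smooth $f$ and $V$ this is the Piola identity. The general case follows by mollifying first $f$ and then $V$. Since $|\adj Df|\leq K_I^{1/n}J_f^{(n-1)/n}$, we obtain
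\begin{equation}\label{eq-basic}
 \left|\int\varphi\,(\dv V)(f)J_f\right|\leq K_I^{1/n}\int|V(f)|\,J_f^{(n-1)/n}|\nabla\varphi| .
\end{equation}
We mostly use the radial fields $V(y)=\Psi(\log|y|)\,y/|y|^n$, for which $\dv V=\Psi'(\log|y|)/|y|^n$.

\subsection{Caccioppoli inequalities}
The next two inequalities are standard. We prove them to keep track of the constant.

\begin{lem}\label{lem-cacc}
Let $f:\Omega\to\Rn$ be quasiregular with $\La(f)\leq\La$, and let $u:=(\log|f|-s)^+$ for some $s\in\mathbb R$. For every Lipschitz $\eta\geq0$ with compact support in $\Omega$,
\begin{align}
 \int\eta^n|\nabla u|^n&\leq(n\La)^n\int u^n|\nabla\eta|^n,\label{eq-cacc}\\
 \int\eta^n(f^\#)^n&\leq(n\La)^n\int(1+\log^+|f|)^n|\nabla\eta|^n.\label{eq-cacc2}
\end{align}
\end{lem}

\begin{proof}
Set $g:=J_f^{1/n}/|f|$ on $\{u>0\}$ and $g:=0$ elsewhere. Inequality~\eqref{eq-basic} with $\varphi=\eta^n$ and $\Psi(v)=(v-s)^+$ gives
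\[
 \int\eta^ng^n\leq nK_I^{1/n}\int u\,|\nabla\eta|\,(\eta g)^{n-1}.
\]
By H\"older's inequality, $\int\eta^ng^n\leq n^nK_I\int u^n|\nabla\eta|^n$. Since $|\nabla u|\leq K_O^{1/n}g$, this proves~\eqref{eq-cacc}.

For~\eqref{eq-cacc2} take $V(y)=y/n$ if $|y|\leq1$, and $V(y)=(\frac1n+\log|y|)y/|y|^n$ otherwise. Then
\[
 \dv V=\max\{1,|y|\}^{-n},\qquad |V|\leq(1+\log^+|y|)\max\{1,|y|\}^{1-n}.
\]
Repeat the argument with $g:=J_f^{1/n}/\max\{1,|f|\}$, and use $f^\#\leq K_O^{1/n}g$.
\end{proof}

\subsection{Cubes and Hausdorff content}\label{sec-cubes}
Let $Q_0:=[0,1)^n$. Divide it repeatedly into $4^n$ congruent half-open children, and let $\D$ be the family of all cubes obtained, including $Q_0$. By $Q_j(x)$ we denote the cube of $\D$ of side $4^{-j}$ containing $x$. A subcube of $Q$ has \emph{depth} $i$ in $Q$ if its side is $4^{-i}\ell(Q)$. Note that $\frac12Q$ is a union of $2^n$ children of $Q$.

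Given a Borel set $Z\subset Q_0$ and $Q\in\D$, put
\[
 h(Q):=\inf\Big\{\sum_i\ell(R_i):\ R_i\in\D,\ Z\cap Q\subset\bigcup_iR_i\Big\}.
\]
We call $Q$ \emph{full} if $h(Q)=\ell(Q)$, and \emph{thin} otherwise. Directly from the definition, $h(Q)$ is the smaller of $\ell(Q)$ and the sum of $h$ over the children of $Q$. Hence
\begin{equation}\label{eq-thin}
 h(Q)=\sum_{Q'\text{ child of }Q}h(Q')<\ell(Q)\qquad\text{if $Q$ is thin.}
\end{equation}

The following two known facts are proved in the Appendix. The first is a Poincar\'e inequality of Maz'ya type, cf.~\cite[Theorem 5.9]{HK}. The second is the John--Nirenberg lemma for Carleson families.

\begin{lem}\label{lem-cubes}
\begin{itemize}
\item[(1)] If $u\geq0$ is continuous, belongs to $W^{1,n}$ near $\overline{Q_0}$ and vanishes on $Z$, then every full cube $Q$ satisfies $(u^n)_Q\leq C\int_Q|\nabla u|^n$.
\item[(2)] Let $\mathcal F\subset\D$ and $M\geq1$. Suppose that $\sum_{Q\in\mathcal F,\,Q\subset P}|Q|\leq M|P|$ for all $P\in\D$. Then the set of points lying in at least $s$ cubes of $\mathcal F$ has measure at most $Ce^{-cs/M}$.
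\end{itemize}
\end{lem}

\section{Covering numbers and geometry of zero sets}

This section has two results. The first turns a bound for the covering number into a bound for $\log^+|f|$. The second, Proposition~\ref{prop-key}, concerns zero sets and is the core of the paper.

For the first we control a logarithmic gradient by counting preimages and then pass to exponential integrability. This is the scheme of the Jones lemma, which was proved for quasiconformal mappings in space in~\cite[Lemma 5.6]{AK} and for mappings of controlled multiplicity by Adamowicz and Gonz\'alez~\cite{AG}. Our mappings have zeros and need not satisfy a Harnack inequality, so we work with a second logarithm.

\begin{lem}\label{lem-log}
Let $(G,U)$ be one of the pairs
\[
 (2Q_0,\ \operatorname{int}3Q_0),\qquad\big(\{1\leq|x|<2\},\ \{\tfrac12<|x|<4\}\big).
\]
Let $f:U\to\Rn$ be quasiregular with $\La(f)\leq\La$, and suppose that $A(U)\leq t^{n-1}$ for some $t\geq1$. Set $w:=\log(1+t^{-1}\log^+|f|)$. Then
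\begin{align}
 \int_{G\cap\{|f|>1\}}\left(\frac{|Df|}{|f|(t+\log|f|)}\right)^n&\leq C\La^n,\label{eq-log1}\\
 \int_Ge^{pw}&\leq C_\La e^{pw_G}\qquad(1\leq p\leq n^2),\label{eq-log2}\\
 |\{x\in G:\log|f(x)|\leq2t\}|&\leq C_\La e^{-w_G}.\label{eq-log3}
\end{align}
\end{lem}

\begin{proof}
Fix a cutoff $0\leq\eta\leq1$ with compact support in $U$, equal to $1$ on $G$, with $|\nabla\eta|\leq C$. Put $v:=\log|f|$, $g:=J_f^{1/n}/|f|$, and
\[
 X:=\int_{\{v>0\}}\frac{\eta^ng^n}{(t+v)^n},\qquad Y:=\int_{\{-1<v<0\}}g^n .
\]
Then $X<\infty$, and $Y\leq CA(U)\leq Ct^{n-1}$ by~\eqref{eq-A}. Define $\Psi(v):=0$ for $v\leq-1$, $\Psi(v):=(1+v)t^{1-n}$ for $-1\leq v\leq0$, and $\Psi(v):=(t+v)^{1-n}$ for $v\geq0$. Inequality~\eqref{eq-basic} with $\varphi=\eta^n$, followed by H\"older's inequality, yields
\[
 (n-1)X\leq t^{1-n}Y+CK_I^{1/n}\big(t^{1-n}Y^{\frac{n-1}n}+X^{\frac{n-1}n}\big)\leq CK_I^{1/n}\big(1+X^{\frac{n-1}n}\big).
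\]
Thus $X\leq CK_I$, and~\eqref{eq-log1} follows.

In particular, $\|\nabla w\|_{L^n(G)}\leq C\La$. By Trudinger's inequality~\cite{T}, there are $c,C$ such that $\int_G\exp\big(c(|w-w_G|/\La)^{n/(n-1)}\big)\leq C$. Hence $\int_Ge^{n^2|w-w_G|}\leq C_\La$, which gives~\eqref{eq-log2}. On the set in~\eqref{eq-log3} we have $w\leq\log3$, and so $e^{|w-w_G|}\geq e^{w_G}/3$. Chebyshev's inequality gives~\eqref{eq-log3}.
\end{proof}

In the next result no equation and no Harnack inequality is assumed. The zero set may be thin at some scales and thick at others.

\begin{prop}\label{prop-key}
Let $\La\geq1$. Let $u\geq0$ be continuous and of class $W^{1,n}$ near $\overline{Q_0}$, and suppose that~\eqref{eq-cacc} holds for all Lipschitz $\eta\geq0$ vanishing outside $\overline{Q_0}$. Let $Z:=\{x\in Q_0:u(x)=0\}$. For every integer $k\geq1$ and every $\beta\geq1$ there is a Borel set $Z'\subset Z$ with
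\[
 |Z\setminus Z'|\leq C\exp\left(-\frac{ck}{(\beta\La)^{n-1}}\right)
\]
and with the following property. For each $x\in Z'$ there is a cube $Q\in\D$ such that
\[
 Q_k(x)\subset\tfrac12Q\qquad\text{and}\qquad(u^n)_Q\leq Ce^{-\beta k}\int_{Q_0}|\nabla u|^n .
\]
\end{prop}

\begin{proof}
Full and thin cubes refer to $Z$, as in Section~\ref{sec-cubes}. We write $\E(F):=\int_F|\nabla u|^n$.
\smallskip

\noindent{\sc Claim 1:} \emph{If $\nu(x)$ is the number of thin cubes among $Q_0(x),\dots,Q_{k-1}(x)$, then $\int_Z4^{(n-1)\nu}\,dx\leq1$.}

\emph{Proof:} For $Q\in\D$ of side $4^{-i}$, $i\leq k$, let $\nu_Q(x)$ count the thin cubes $Q_j(x)$ with $i\leq j<k$. We show by downward induction on $i$ that
\[
 I(Q):=\int_{Z\cap Q}4^{(n-1)\nu_Q}\,dx\leq\ell(Q)^{n-1}h(Q).
\]
For $i=k$ this says $|Z\cap Q|\leq\ell(Q)^{n-1}h(Q)$, which follows from the definition of $h$. Let $i<k$, and let $Q'$ run over the children of $Q$. If $Q$ is full, then $I(Q)=\sum I(Q')\leq\sum|Q'|=\ell(Q)^{n-1}h(Q)$. If $Q$ is thin, then~\eqref{eq-thin} gives
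\[
 I(Q)=4^{n-1}\sum I(Q')\leq\ell(Q)^{n-1}\sum h(Q')=\ell(Q)^{n-1}h(Q).
\]
The claim is the case $Q=Q_0$.
\smallskip

\noindent{\sc Claim 2:} \emph{Let $\T$ be the family of thin cubes whose parent is full. Then $\sum_{T\in\T,\,T\subset P}|T|\leq\frac43|P|$ for all $P\in\D$.}

\emph{Proof:} Let $T\in\T$, and let $F_1,F_2,\dots$ be the maximal full subcubes of $T$. Repeated use of~\eqref{eq-thin} gives $\sum\ell(F_i)\leq h(T)<\ell(T)$. Since $\ell(F_i)\leq\ell(T)/4$, we get $\sum|F_i|\leq|T|/4$. So the set $T^\circ:=T\setminus\bigcup F_i$ has measure at least $\frac34|T|$. If $T'\in\T$ and $T'\subsetneq T$, then the parent of $T'$ is a full subcube of $T$, and hence $T'$ lies in some $F_i$. The sets $T^\circ$ are therefore pairwise disjoint, and the claim follows.
\smallskip

Let $p\geq1$ be an integer, to be chosen at the end, and let $L:=4^{p-1}$. For $Q\in\D$, the cubes of depth $p$ that tile $Q\setminus\frac12Q$ form $L$ concentric cubical \emph{layers}, each one cube thick. A layer is \emph{clean} if all its cubes are full. We call a full cube \emph{good} if at least $L/2$ of its layers are clean, and \emph{bad} otherwise. Thus every cube is thin, good or bad.
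\smallskip

\noindent{\sc Claim 3:} \emph{For all $P\in\D$, the bad cubes $Q\subset P$ satisfy $\sum|Q|\leq CL^{n-1}|P|$.}

\emph{Proof:} Let $Q$ be bad. Since $Q$ is full, each thin cube of depth $p$ in $Q$ is contained in some $T\in\T$ of depth $i$ in $Q$, where $1\leq i\leq p$. Such a $T$ meets at most $4^{p-i}$ layers. More than $L/2$ layers contain a thin cube, so
\[
 \frac L2\leq\sum_{i=1}^p\ \sum_{\substack{T\in\T\\ \text{of depth $i$ in }Q}}4^{p-i}.
\]
Multiply by $2|Q|/L$ and use $|Q|=4^{ni}|T|$ to obtain
\[
 |Q|\leq8\sum_{i=1}^p4^{(n-1)i}\sum_{\substack{T\in\T\\ \text{of depth $i$ in }Q}}|T| .
\]
For a given $i$, each $T$ has depth $i$ in at most one cube $Q$. Summing over the bad cubes $Q\subset P$ and using Claim 2 gives the bound $C4^{(n-1)p}|P|$.
\smallskip

\noindent{\sc Claim 4:} \emph{There is an integer $1\leq m\leq C\La$, independent of $p$, such that every good cube satisfies $\E(\frac12Q)\leq e^{-\lfloor L/(2m)\rfloor}\E(Q)$.}

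\emph{Proof:} Let $\delta:=4^{-p}\ell(Q)$, and take any $m$ clean layers of $Q$. Let $Q^-$ be the cube enclosed by the innermost of them, and $Q^+$ the cube bounded by the outer boundary of the outermost. Define $\eta$ as a function of the $\ell^\infty$-distance from the centre of $Q$. It equals $1$ on $Q^-$, decreases linearly by $1/m$ across each chosen layer, and is constant elsewhere. Then $\eta=0$ outside $Q^+$. Moreover, $|\nabla\eta|\leq1/(m\delta)$, and $\nabla\eta$ is supported on full cubes $R\subset Q^+$ of side $\delta$. By~\eqref{eq-cacc} and Lemma~\ref{lem-cubes}(1),
\[
 \E(Q^-)\leq\Big(\frac{n\La}{m\delta}\Big)^n\sum_R\int_Ru^n\leq C\Big(\frac\La m\Big)^n\E(Q^+).
\]
Choose $m$ to be the least integer for which the last factor is at most $1/e$. Now order the clean layers from the inside out, and form $\lfloor L/(2m)\rfloor$ consecutive groups of $m$ layers. The corresponding cubes $Q^\pm$ are nested between $\frac12Q$ and $Q$, so the estimates multiply.
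\smallskip

We can now finish the proof. Set $\theta:=2^{-n-3}$, and let $p$ be the least integer with $L\geq2m\lceil\beta/\theta\rceil$. Then $L\leq C\beta\La$. We may assume that $\theta k\geq1$, since otherwise $Z'=\emptyset$ will do. Let $Z'$ be the set of those $x\in Z$ for which, among the indices $0\leq j<k$,
\begin{itemize}
\item[(a)] at least $4\theta k$ satisfy $x\in\frac12Q_j(x)$;
\item[(b)] at most $\theta k$ have $Q_j(x)$ thin;
\item[(c)] at most $\theta k$ have $Q_j(x)$ bad.
\end{itemize}
The events $x\in\frac12Q_j(x)$ depend on different base $4$ digits of the coordinates of $x$. They are independent and have probability $2^{-n}=8\theta$. By the Chernoff bound, (a) fails on a set of measure at most $e^{-ck}$. By Claim 1, (b) fails on a subset of $Z$ of measure at most $e^{-ck}$. By Claim 3 and Lemma~\ref{lem-cubes}(2), (c) fails on a set of measure at most $C\exp(-ck/L^{n-1})$. This gives the bound for $|Z\setminus Z'|$.

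Let $x\in Z'$. For at least $2\theta k$ indices $j<k$, the cube $Q_j(x)$ is good and $Q_{j+1}(x)\subset\frac12Q_j(x)$. Let $Q$ be the smallest of these good cubes. Then $Q$ is full and $Q_k(x)\subset\frac12Q$. Applying Claim 4 to the others, of which there are at least $\theta k$, we get
\[
 \E(Q)\leq e^{-\theta k\lceil\beta/\theta\rceil}\E(Q_0)\leq e^{-\beta k}\E(Q_0).
\]
Lemma~\ref{lem-cubes}(1) completes the proof.
\end{proof}

\section{Littlewood's inequality for quasiregular mappings}\label{sec-4}

We first prove the main theorem. We then apply it to value distribution, and finally construct examples that limit the exponent.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
{\bf (1)} Cover $B$ by $C$ cubes $Q$ of side $s:=1/(3\sqrt n)$ that meet $B$. They satisfy $3Q\Subset B(0,2)$. Rescaling $Q$ to $Q_0$ replaces $\la$ by $s\la$. The assertion is trivial for $\la\leq s^{-2}$, and otherwise $\log(s\la)\geq\frac12\log\la$. So we may assume that $f$ is defined near $\overline{3Q_0}$ with $A(3Q_0)\leq d$, and we have to show that
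\[
 |W|\leq C_\La e^{-c\Theta},\qquad\text{where }\ W:=\{x\in Q_0:f^\#(x)>\la\},\quad\Theta:=\frac{(\log\la)^n}{(\La\log d)^{n-1}}.
\]
Note that $\Theta\leq\log\la\leq\log d$. We may assume that $\Theta\geq4$. Then $\la\geq16$ and $\log d\leq(\log\la)^2$.

Put $u:=(\log|f|-2\log d)^+$. Its zero set in $Q_0$ is $Z=\{|f|\leq d^2\}\cap Q_0$. We use Lemma~\ref{lem-log} with $G=2Q_0$ and $t=d$.

Where $|f|>d^2$ we have $(d+\log|f|)/|f|\leq2/d$. Hence~\eqref{eq-log1} gives $\int_{Q_0\setminus Z}(f^\#)^n\leq C_\La d^{-n}$, and so
\begin{equation}\label{eq-part1}
 |W\setminus Z|\leq C_\La/d\leq C_\La e^{-\Theta}.
\end{equation}
If $|Z|\leq1/d$, we are done. Otherwise~\eqref{eq-log3} shows that $e^{w_G}\leq C_\La d$. Since $u\leq de^w$, inequalities~\eqref{eq-cacc} and~\eqref{eq-log2} give
\[
 \int_{Q_0}|\nabla u|^n\leq C_\La\int_{2Q_0}u^n\leq C_\La d^{2n}.
\]

Choose $k\geq1$ with $4^k\leq\sqrt\la<4^{k+1}$, so that $\frac16\log\la\leq k\leq\log d$. Apply Proposition~\ref{prop-key} with $\beta:=2nk^{-1}\log d\geq1$. We obtain $Z'\subset Z$ with
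\begin{equation}\label{eq-part2}
 |Z\setminus Z'|\leq C\exp\left(-\frac{ck^n}{(\La\log d)^{n-1}}\right)\leq Ce^{-c\Theta}.
\end{equation}
Each $x\in Z'$ has a cube $Q$ with $Q_k(x)\subset\frac12Q$ and $(u^n)_Q\leq C_\La$. Use~\eqref{eq-cacc2} with a cutoff that equals $1$ on $\frac12Q$ and vanishes outside $Q$. As $\log^+|f|\leq2\log d+u$, this gives
\[
 \int_{Q_k(x)}(f^\#)^n\leq C_\La(\log d)^n.
\]
There are at most $4^{kn}\leq\la^{n/2}$ distinct cubes $Q_k(x)$. By Chebyshev's inequality,
\begin{equation}\label{eq-part3}
 |W\cap Z'|\leq C_\La\la^{-n/2}(\log\la)^{2n}\leq C_\La\la^{-1/2}\leq C_\La e^{-\Theta/2}.
\end{equation}
Adding \eqref{eq-part1}, \eqref{eq-part2} and \eqref{eq-part3} proves (1).

{\bf (2)} Take $\la=d^{1/(2n)}$. By (1), the set $\{x\in B:f^\#>\la\}$ has measure at most $C_\La d^{-c\La^{1-n}}$. H\"older's inequality and~\eqref{eq-A} give
\[
 \int_B(f^\#)^q\leq|B|\,d^{\frac q{2n}}+C_\La d^{\frac qn}\,d^{-c(1-\frac qn)\La^{1-n}}.
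\]
This implies (2) after decreasing $c$.
\end{proof}

\begin{remark}
It is essential that $f$ omits a point of the sphere. Let $g$ be a nonconstant quasimeromorphic mapping of $\Rn$ with $n$ independent periods~\cite{MS}. For $f(x)=g(Rx)$ and large $R$ we have $A(B(0,2))\approx R^n$ and $\int_Bf^\#\approx R$.
\end{remark}

\subsection*{The Littlewood--Eremenko--Sodin theorem for quasiregular maps}

A quasiregular mapping $f:\Rn\to\Rn$ is of \emph{transcendental type} if it has an essential singularity at $\infty$. It then takes almost every value infinitely often~\cite[Section III.2]{Ric}, so $A(r):=A(B(0,r))\to\infty$. Recall that $A(r)$ is the mean of $N(a,B(0,r))$ over $a$. A set $S$ has \emph{density zero} if $|S\cap B(0,r)|=o(r^n)$ as $r\to\infty$.

\begin{theorem}\label{thm-values}
Let $n\geq2$ and let $f:\Rn\to\Rn$ be quasiregular of transcendental type. There is an open set $S$ of density zero such that, for every $a\in\Rn$,
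\[
 \log^+N\big(a,B(0,r)\setminus S\big)=O\Big((\log A(r))^{1-\frac1n}\log\log A(r)\Big)\qquad\text{as }r\to\infty .
\]
In particular, $N(a,B(0,r)\setminus S)=O(A(r)^\epsilon)$ for every $\epsilon>0$.
\end{theorem}

\begin{proof}
In this proof all constants may depend on $\La(f)$. The function $\tau(r):=\log A(r)$ is continuous and increases to $\infty$. Fix $r_0=2^{j_0}$ so large that $\tau(r_0/2)$ is large, and put
\[
 \Phi(r):=\exp\big(\tau(r)^{1-\frac1n}\log\tau(r)\big),\qquad r\geq r_0.
\]

\noindent{\sc Step 1:} \emph{The set $S_1:=\{x:|x|\geq r_0,\ |x|f^\#(x)>\Phi(|x|)\}$ has density zero.}

Define $\rho_i:=r_i/\tau(r_i)$ and $r_{i+1}:=r_i+\rho_i$. Then $r_i\to\infty$. Let $\Sigma_i:=\{r_i\leq|x|<r_{i+1}\}$, and call $i$ \emph{exceptional} if $\tau(r_i+4\rho_i)>2\tau(r_i)$.

We first apply Borel's growth argument. Consider the exceptional $i$ with $2^m\leq\tau(r_i)<2^{m+1}$, and let $R$ satisfy $\tau(R)=2^{m+1}$. Then $r_i<R\leq r_i(1+2^{2-m})$. So all these intervals $[r_i,r_{i+1}]$ lie in one interval of logarithmic length at most $5\cdot2^{-m}$. Summing over $m$, the union of the exceptional shells has finite measure with respect to $|x|^{-n}dx$. Hence it has density zero.

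Let $i$ be nonexceptional and write $\tau=\tau(r_i)$. Cover $\Sigma_i$ by balls $B(z,2\rho_i)$ with $|z|=r_i$, of total volume at most $C|\Sigma_i|$. The mapping $y\mapsto f(z+2\rho_iy)$ satisfies the hypotheses of Theorem~\ref{thm-main} with $d=e^{2\tau}$. At points that correspond to $S_1\cap\Sigma_i$, its spherical derivative exceeds $\la:=\Phi(r_i)/\tau$. We have $\la\leq d$ and $\log\la\geq\frac12\tau^{1-1/n}\log\tau$. Therefore
\[
 |S_1\cap\Sigma_i|\leq C\exp\big(-c(\log\tau)^n\big)|\Sigma_i|=o(|\Sigma_i|),
\]
which completes Step 1.
\smallskip

For $j\geq j_0$ let $G_j:=\{2^j\leq|x|<2^{j+1}\}$, $A_j:=A(2^j)$ and $\tau_j:=\log A_j$. Call $j$ \emph{slow} if $A_{j+2}-A_{j-1}\leq A_j/\tau_j$, and \emph{fast} otherwise. Put $t_j:=(A_j/\tau_j)^{1/(n-1)}$, so that $t_j\to\infty$.
\smallskip

\noindent{\sc Step 2:} \emph{The set $S_2:=\bigcup_{j\text{ slow}}\{x\in G_j:\log|f(x)|\leq t_j\}$ has density zero.}

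Let $j$ be slow. Replace $f$ by $f(2^j\,\cdot)$. Then Lemma~\ref{lem-log} applies with $G=\{1\leq|x|<2\}$ and $t=t_j$. Let $V$ be the smooth radial field with $\dv V=c_n(1+|y|^2)^{-n}$. It satisfies $|V(y)|\leq C\max\{1,|y|\}^{1-n}$. Inequality~\eqref{eq-basic} with $\varphi(x)=\min\{1,(2-|x|)^+\}$ gives
\[
 A_j\leq C\int_G\left(\frac{|Df|}{\max\{1,|f|\}}\right)^{n-1}.
\]
The part of the integral where $|f|\leq1$ is at most $CA(G)^{(n-1)/n}\leq Ct^{n-1}$. Where $|f|>1$ we have $t+\log|f|=te^w$. By H\"older's inequality, \eqref{eq-log1} and~\eqref{eq-log2}, this second part is at most
\[
 Ct^{n-1}\Big(\int_Ge^{n(n-1)w}\Big)^{1/n}\leq Ct^{n-1}e^{(n-1)w_G}.
\]
Since $w_G\geq0$ and $t^{n-1}=A_j/\tau_j$, it follows that $\tau_j\leq Ce^{(n-1)w_G}$. Now~\eqref{eq-log3} shows that $|S_2\cap G_j|\leq C\tau_j^{-1/(n-1)}|G_j|=o(|G_j|)$.
\smallskip

\noindent{\sc Step 3:} \emph{Counting the remaining $a$-points.}

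If $j$ is fast, then $\tau_{j+2}-\tau_{j-1}\geq\log(1+1/\tau_j)\geq1/(2\tau_j)$. The sum of the left-hand sides over all $j$ with $2^{j+2}\leq r$ is at most $3\tau(r)$. Hence at most $6\tau(r)^2+2$ fast shells meet $B(0,r)$. Let $F:=\bigcup_{j\text{ fast}}G_j\setminus S_1$. On $F$ we have $f^\#(x)\leq\Phi(|x|)/|x|$, so~\eqref{eq-A} gives
\[
 \int N\big(a,F\cap B(0,r)\big)\,d\sigma(a)\leq C\tau(r)^2\Phi(r)^n.
\]
For large integers $m$ choose $s_m$ with $\tau(s_m)=m$. By Chebyshev's inequality and the Borel--Cantelli lemma, there is a null set $\mathcal N$ such that for every $a\notin\mathcal N$,
\begin{equation}\label{eq-count}
 N\big(a,F\cap B(0,s_m)\big)\leq m^4\Phi(s_m)^n\qquad\text{for all large }m.
\end{equation}

The set $f^{-1}(\mathcal N)$ is null. Hence $B(0,r_0)\cup S_1\cup S_2\cup f^{-1}(\mathcal N)$ has density zero, and by outer regularity it lies in an open set $S$ of density zero. If $a\in\mathcal N$, there are no $a$-points outside $S$. Let $a\notin\mathcal N$. A slow shell with $t_j\geq\log^+|a|$ contains no $a$-points outside $S_2$. Since $f$ is discrete, all but finitely many $a$-points outside $S$ lie in $F$. The theorem follows from~\eqref{eq-count}, applied with $s_{m-1}<r\leq s_m$.
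\end{proof}

\subsection*{Equidistribution of preimages}

Let $\varphi$ be Lipschitz and supported in $\overline B$, and put $N_\varphi(a):=\sum_{f(x)=a}\varphi(x)$. The mean of $N_\varphi$ with respect to $\sigma$ is $\int\varphi\,dA$. H\"older's inequality bounds the deviation from the mean by $O(d^{1-1/n})$. This is the exponent of the length--area method, cf.~\cite{MR}. Theorem~\ref{thm-main} improves it.

\begin{cor}\label{cor-equi}
Under the assumptions of Theorem~\ref{thm-main},
\[
 \int\Big|N_\varphi(a)-\int\varphi\,dA\Big|\,d\sigma(a)\leq C_\La\|\nabla\varphi\|_\infty\,d^{\,1-\frac1n-c\La^{1-n}}.
\]
\end{cor}

\begin{proof}
Identify $\Rn\cup\{\infty\}$ with the round sphere. By duality it suffices to bound $\int N_\varphi\psi\,d\sigma$ for smooth $\psi$ on the sphere with $|\psi|\leq2$ and $\int\psi\,d\sigma=0$. Solve $\Delta\phi=\psi$ on the sphere. The gradient of the Green function is integrable, so the spherical gradient $X$ of $\phi$ has spherical length at most $C$. In stereographic coordinates the field $V:=c_n(1+|y|^2)^{-n}X$ satisfies
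\[
 \dv V=c_n(1+|y|^2)^{-n}\psi,\qquad|V|\leq C(1+|y|^2)^{1-n}.
\]
By the change of variables formula and~\eqref{eq-basic},
\[
 \Big|\int N_\varphi\psi\,d\sigma\Big|=\Big|\int\varphi\,(\dv V)(f)J_f\Big|\leq C_\La\|\nabla\varphi\|_\infty\int_B(f^\#)^{n-1}.
\]
Apply Theorem~\ref{thm-main}(2) with $q=n-1$.
\end{proof}

\subsection*{Dependence on the dilatation}

\begin{theorem}\label{thm-example}
For every $n\geq2$ and every sufficiently large $\La$ there are quasiregular mappings $f_k:\Rn\to\Rn$ of degree $d_k\to\infty$ such that $\La(f_k)\leq\La$ and
\[
 \int_Bf_k^\#\,dx\geq c\,d_k^{\,\frac1n-\frac C\La}.
\]
\end{theorem}

The construction combines a surgery similar to Martin's conformal trap~\cite{Ma} with the stretching of thin collars used by Gehring and V\"ais\"al\"a~\cite{GV}. It uses two known results.

The first is Mayer's power mapping~\cite{May}. For each integer $m\geq2$ there is a quasiregular $P:\Rn\to\Rn$ of degree $m^{n-1}$ with $|P(x)|=|x|^m$, whose iterates have uniformly bounded dilatation. It is defined by $P(\mathcal Z(x))=\mathcal Z(mx)$, where $\mathcal Z$ is a Zorich map. We take $\mathcal Z$ to be a local diffeomorphism outside a closed null set. Then, for almost every $b$, the map $P$ is a local diffeomorphism near each point of $P^{-1}(b)$.

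The second is the disc theorem~\cite[Chapter 8, Section 3]{Hi}. Two finite families of equally many disjoint, sense-preserving smooth embeddings of a closed $n$-disc into a domain of $\Rn$, $n\geq2$, differ by a compactly supported diffeomorphism of that domain. It applies equally to embeddings of a closed cube that extend to a neighbourhood of the cube.

\begin{proof}
Take $m:=2^n$ and $j:=2^{n-1}$, so that $P$ has degree $M:=m^{n-1}=j^n$. Divide $Q:=[-2,2]^n$ into $M$ congruent closed cubes $R_1,\dots,R_M$. Let $H_i$ be the homothety of $Q$ onto $\frac12R_i$.

Choose a small closed cube $q\subset B$ near which $P$ has $M$ smooth inverse branches $\psi_i$ with disjoint images. These images lie in $B$. Let $H$ be the homothety of $Q$ onto $q$. By the disc theorem there are diffeomorphisms $\phi_1$ and $\phi_2$ of $\Rn$, supported in $\operatorname{int}Q$ and in $B(0,2^m)\supset Q$ respectively, such that
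\[
 \phi_1\circ H_i=\psi_i\circ H\quad\text{and}\quad\phi_2\circ H=\mathrm{id}\qquad\text{on }Q.
\]
The map $P_1:=\phi_2\circ P\circ\phi_1$ has degree $M$ and maps each $\frac12R_i$ onto $Q$ by a homothety. Counting preimages, $P_1^{-1}(Q)=\bigcup_i\frac12R_i$. Outside $Q$ we have $|P|\geq2^m$, and so $P_1=P$ there. All these maps depend only on $n$.

Let $0<\delta\leq\frac12$. Define a homeomorphism $\chi$ to be the identity outside $Q$. On each $R_i$, normalized to $[-1,1]^n$, set
\[
 \chi(x):=\rho(|x|_\infty)\,\frac{x}{|x|_\infty},
\]
where $\rho$ is piecewise linear with $\rho(0)=0$, $\rho(1-\delta)=\frac12$ and $\rho(1)=1$. Then $\chi$ maps $(1-\delta)R_i$ onto $\frac12R_i$ by a homothety. On the part of the collar where $|x|_\infty=x_1$, write $\chi(x)=s(x_1)x$. There $\frac12\leq s\leq1$, $\rho'=1/(2\delta)$ and $|s'|\leq2\rho'$. Moreover,
\[
 D\chi=sI+s'\,x\otimes e_1,\qquad J_\chi=s^{n-1}\rho',\qquad(D\chi)^{-1}=s^{-1}\Big(I-\frac{s'}{\rho'}\,x\otimes e_1\Big).
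\]
Thus $|D\chi|\leq C/\delta$, $J_\chi\approx1/\delta$ and $|(D\chi)^{-1}|\leq C$. By symmetry, $K_O(\chi)\leq C\delta^{1-n}$ and $K_I(\chi)\leq C/\delta$.

Let $F:=P_1\circ\chi$. It maps each $(1-\delta)R_i$ onto $Q$ by a homothety, and it maps the rest of $Q$ out of $Q$. It agrees with $P$ on $\Rn\setminus Q$, a set which $P$ maps into itself. So every orbit consists of homotheties, then at most one step taken in a collar, and then iterates of $P$. It follows that $K_O(F^k)\leq C\delta^{1-n}$ and $K_I(F^k)\leq C/\delta$ for all $k$. Hence $\La(F^k)\leq C/\delta$.

The iterate $F^k$ has degree $d_k=j^{nk}$. With $\kappa:=(1-\delta)/j$, it maps each of $d_k$ disjoint cubes of side $4\kappa^k$ in $Q$ onto $Q$ by a homothety. Therefore
\[
 \int_Q(F^k)^\#\geq c\,d_k\,\kappa^{k(n-1)}=c\,j^k(1-\delta)^{k(n-1)}\geq c\,d_k^{\,\frac1n-C\delta}.
\]
Take $\delta=C/\La$ and $f_k(x):=F^k(2\sqrt n\,x)$.
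\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem-cubes}]
(1) We may assume that $u_Q>0$. Let $x\in Z\cap Q$, and let $R_i$ be the cube of depth $i$ in $Q$ that contains $x$. By continuity, $u_{R_i}\to0$. The Poincar\'e inequality gives
\[
 u_Q\leq\sum_{i\geq0}|u_{R_i}-u_{R_{i+1}}|\leq C\sum_{i\geq0}\|\nabla u\|_{L^n(R_i)}.
\]
Since $\sum4^{-i/n}<\infty$, at least one cube $R=R_i$ satisfies
\[
 \int_R|\nabla u|^n\geq c\,(u_Q)^n\,\frac{\ell(R)}{\ell(Q)}.
\]
The maximal subcubes of $Q$ with this property are disjoint and cover $Z\cap Q$. Their sides add up to at least $h(Q)=\ell(Q)$. Hence $(u_Q)^n\leq C\int_Q|\nabla u|^n$. The Poincar\'e inequality bounds the mean of $|u-u_Q|^n$ over $Q$ by the same quantity, and (1) follows.

(2) Let $m:=\lceil2M\rceil$, and let $\Omega_i$ be the set of points lying in more than $im$ cubes of $\mathcal F$. It is the disjoint union of those $P\in\mathcal F$ that have exactly $im$ strict ancestors in $\mathcal F$. A point of $P\cap\Omega_{i+1}$ lies in more than $m$ cubes of $\mathcal F$ contained in $P$. By Chebyshev's inequality, $|P\cap\Omega_{i+1}|\leq M|P|/m\leq|P|/2$. Thus $|\Omega_i|\leq2^{-i}$, which proves (2).
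\end{proof}

\end{document}
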